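\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal{M}}

\title{\bf\Large Counting and Typical Stability for Maximal $C_{2k+1}$-free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix $k\ge2$. For $n\ll t\ll n^2$, we show that there are $2^{(\beta_k+o(1))t}$ maximal $C_{2k+1}$-free graphs on $n$ labelled vertices with at least $n^2/4-t$ edges, where $\beta_k=\max_{s\ge2}\frac{\log_2s}{s+2k-3}$. If $t=o(n^2/\log n)$, then almost all of them contain an induced complete bipartite subgraph on $(1-o(1))n$ vertices, far beyond the worst-case threshold $n^{3/2}$. We also show that for large $n$ the total number of maximal $C_{2k+1}$-free graphs is $2^{cn^2}$ with $c=\frac{\log_2k+O(\log\log k)}{8k}$. This solves the odd-cycle version of a counting problem of Erd\H{o}s asymptotically in $k$.
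\end{abstract}

\section{Introduction}

We call a graph \emph{maximal $H$-free} when it has no copy of $H$ but every new edge creates one. For $k\ge2$ and $n\ge4k$, the largest $C_{2k+1}$-free graph on $n$ vertices has $\lfloor n^2/4\rfloor$ edges \cite{FG}. How much freedom does a maximal graph have when it has fewer edges? For cliques, this question was studied by Tyomkyn and Uzzell \cite{TU} and by Popielarz, Sahasrabudhe and Snyder \cite{PSS}, who found the exact order of the deficit that forces an almost spanning complete multipartite subgraph. For odd cycles the corresponding result is the following.

\begin{thm}[Wang, Wang, Yang and Yuan, \cite{WWYY}]\label{thm-wwyy}
Let $k\ge2$. A maximal $C_{2k+1}$-free graph with $n$ vertices and $n^2/4-o(n^{3/2})$ edges has an induced complete bipartite subgraph of order $(1-o(1))n$. The term $o(n^{3/2})$ cannot be replaced by $\delta n^{3/2}$ for any $\delta>0$.
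\end{thm}

Gerbner \cite{Ger} extended this to further graphs, and Wang, Wang and Yang \cite{WWY} showed that the exponent $3/2$ fails for some $3$-chromatic color-critical graphs. These are all worst-case results. A second measure of freedom, proposed by Erd\H{o}s for triangles, is the number of maximal graphs.

\begin{thm}[Balogh and Pet\v{r}\'{\i}\v{c}kov\'a, \cite{BP}]\label{thm-bp}
There are $2^{n^2/8+o(n^2)}$ maximal triangle-free graphs on $[n]$.
\end{thm}

Their typical structure was found by Balogh, Liu, Pet\v{r}\'{\i}\v{c}kov\'a and Sharifzadeh \cite{BLPS}. We are not aware of comparable results for any longer odd cycle.

Let $\M_k(n)$ be the set of maximal $C_{2k+1}$-free graphs on $[n]$, and let $\M_k(n,t)$ consist of those with at least $n^2/4-t$ edges. Our first theorem shows that the barrier $n^{3/2}$ in Theorem \ref{thm-wwyy} is caused by a vanishing proportion of graphs.

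\begin{thm}\label{thm-typ}
Let $k\ge2$ and $1\le t=o(n^2/\log n)$. Then almost every graph in $\M_k(n,t)$ contains an induced complete bipartite subgraph on $(1-o(1))n$ vertices.
\end{thm}

The conclusion is false for $t=\Omega(n^2)$, so the range is optimal up to the logarithm. Next we determine exactly how fast the number of graphs grows with the deficit. Logarithms are in base $2$, and
\[
\beta_k=\max_{s\ge2}\frac{\log s}{s+2k-3},
\]
where $s$ runs over the integers. For example, $\beta_2=2/5$ and $\beta_3=(\log5)/8$.

\begin{thm}\label{thm-near}
Let $k\ge2$, $t/n\to\infty$ and $t=o(n^2)$. Then $|\M_k(n,t)|=2^{(\beta_k+o(1))t}$.
\end{thm}

Finally, we count all maximal graphs. The number of $C_{2k+1}$-free graphs is $2^{n^2/4+o(n^2)}$ for every $k$ \cite{EFR}. For maximal graphs the exponent depends on $k$, and it exceeds by a logarithmic factor the value $n^2/(8k)$ suggested by Theorem \ref{thm-bp}.

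\begin{thm}\label{thm-all}
For $k\ge4$ and $n$ sufficiently large in terms of $k$,
\[
\log k-\log\log k-1\ \le\ \frac{8k}{n^2}\log|\M_k(n)|\ \le\ \log k+4\log\log k+28 .
\]
\end{thm}

As in \cite{BP}, we encode a maximal graph by a sparse subgraph and a maximal independent set in an auxiliary graph. The new difficulty is that a $C_{2k+1}$-free graph may contain shorter odd cycles, so that paths cannot be replaced by walks. These short cycles are what produces the factor $\log k$. The following lemma, which we prove algebraically, is the main tool for Theorem \ref{thm-all}. For distinct non-edges $e,f$ of a graph $S$, an \emph{$ef$-cycle} is a cycle of $S+e+f$ that contains both $e$ and $f$.

\begin{lem}\label{lem-key}
Let $e_1,\dots,e_r,f_1,\dots,f_r$ be distinct non-edges of a graph $S$, with all their ends in a set $X$. Suppose that
\begin{itemize}
\item[(i)] for any two of them $e,f$, every odd $ef$-cycle has length at least $2k+1$;
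\item[(ii)] for $i\ne j$, no $e_ie_j$-cycle and no $e_if_j$-cycle has length $2k+1$.
\end{itemize}
If $C_i$ is an $e_if_i$-cycle of length $2k+1$ for each $i$, then every vertex lies on at most $|X|$ of the cycles $C_1,\dots,C_r$.
\end{lem}

We do not determine the exponent of $|\M_k(n)|$ exactly for any fixed $k\ge2$. We expect our construction to be optimal.

\begin{conj}\label{conj}
For $k\ge2$, $\log|\M_k(n)|=\bigl(\frac14\max_{s\ge2}\frac{\log s}{s+2k-2}+o(1)\bigr)n^2$.
\end{conj}

Section 2 contains the upper bound in Theorem \ref{thm-near}, and Section 3 the proof of Theorem \ref{thm-typ}. The upper bound in Theorem \ref{thm-all} takes up Sections 4 and 5. All lower bounds are proved in Section 6.

Throughout, $L=2k+1$, the integer $k$ is fixed and $n$ is large. The length of a path is its number of edges. We identify a graph with its edge set when convenient, and write $N[v]$ for a closed neighborhood. The binary entropy function is $\phi$, so an $n$-set has at most $2^{\phi(x)n}$ subsets of size at most $xn$ when $x\le1/2$.

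\section{Counting maximal graphs near the Tur\'an number}

We start from a large bipartite subgraph.

\begin{lem}[{\cite[Lemma 1.4]{WWYY}}]\label{lem-src}
Let $k\ge2$, $0<\varepsilon<1/(2000k^2)$ and $n\ge(2k)^{9k^2}$. From any $C_{2k+1}$-free graph with $n$ vertices and at least $n^2/4-\varepsilon n^2$ edges one can delete at most $50k\varepsilon n$ vertices and obtain a bipartite graph with at least $n^2/4-25k\varepsilon n^2$ edges and minimum degree at least $(\frac12-\frac1{16k})n$.
\end{lem}

Suppose that $V(G)$ is partitioned into $X,Y,W$, and call $X$ and $Y$ the \emph{sides}. A path with distinct ends in $X\cup Y$ is \emph{skew} if its length is odd and its ends are on the same side, or its length is even and its ends are on different sides. If a skew path is cut at an interior vertex in $X\cup Y$, then exactly one of the two parts is skew. A \emph{link} is a skew path of length $2k-1$. A pair $xy$ with $x\in X$ and $y\in Y$ is \emph{blocked} if $x$ and $y$ are joined by a path of length $2k$ with interior in $W$.

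\begin{lem}\label{lem-str}
Fix $0<\eta\le1/20$ and let $1\le t=o(n^2)$. Every $G\in\M_k(n,t)$ has a partition $X,Y,W$ and a vertex set $T\supseteq W$ with the following properties, where $X_0=X\setminus T$ and $Y_0=Y\setminus T$.
\begin{itemize}
\item[(i)] We have $|W|\le50kt/n$, $|T|\le150kt/(\eta n)$ and $|X_0|,|Y_0|\ge2n/5$. Vertices of $W$ have degree at most $3\eta n$. There are at most $25kt$ non-edges between $X_0$ and $Y_0$.
\item[(ii)] Every skew path has length at least $2k-1$. In particular, $X$ and $Y$ are independent.
\item[(iii)] A link has its interior in $W$ and its ends in $T$. Its interior vertices have no neighbors outside $T$.
\item[(iv)] If $x\in X$ and $y\in Y$ are non-adjacent, then $xy$ is blocked, or one of $x,y$ has a neighbor that is joined to the other by a link.
\end{itemize}
\end{lem}

\begin{proof}
Apply Lemma \ref{lem-src} with $\varepsilon=t/n^2$, and let $X',Y'$ be the two classes. There are at most $25kt$ non-edges between them. Let $T$ consist of the deleted vertices and of the vertices of $X'\cup Y'$ with more than $\eta n/2$ non-neighbors in the opposite class. Let $X$ be the set of vertices with at least $\eta n$ neighbors in $Y'$, let $Y$ be the set of other vertices with at least $\eta n$ neighbors in $X'$, and let $W$ be the rest. Then $X'\subseteq X$, $Y'\subseteq Y$, and (i) follows.

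Since $25kt<(\eta n/2)^2$, there is an edge between any two sets of size at least $\eta n/2$ in $X'$ and $Y'$. So any $x\in X$ and $y\in Y$ are joined by a path of length $3$ whose interior avoids a prescribed set of bounded size. By first taking greedy steps into $X'\cup Y'$, we can join any two vertices of $X\cup Y$ in the same way by a non-skew path of any length between $3$ and $L$ of the correct parity. A skew path of length at most $2k-2$ would therefore extend to a $C_L$. This proves (ii).

By (ii), a link cannot be cut at a vertex of $X\cup Y$, so its interior lies in $W$. A vertex of $X_0\cup Y_0$ has at least $\eta n/2$ common neighbors with every other vertex on its side, so it is not an end of a link. Suppose that $p\notin T$ is adjacent to an interior vertex of a link. Following the link in both directions gives two paths from $p$, of opposite parities and of length at most $2k-1$. One of them is skew, and so is a link ending at $p$. This contradiction proves (iii).

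For (iv), maximality gives a path of length $2k$ from $x$ to $y$, and it is skew. If it has an interior vertex in $X\cup Y$, cut it there. By (ii), one part is a link and the other is an edge.
\end{proof}

The next lemma uncrosses links. It uses Edmonds' reduction of paths of prescribed parity to matchings (see \cite{GP}).

\begin{lem}\label{lem-exch}
In the setting of Lemma \ref{lem-str}, let $P$ and $Q$ be intersecting links with four distinct ends. Then each end of $P$ is joined by a link to an end of $Q$. In particular, all four ends are on the same side.
\end{lem}

\begin{proof}
Let $P$ have ends $u,u'$ and let $Q$ have ends $v,v'$. We build an auxiliary graph. Each interior vertex $w$ of $P$ or $Q$ has two copies $w^0,w^1$ joined by an edge, and these edges form a matching $M$. Each end $z$ has one copy, namely $z^0$ if $z\in X$ and $z^1$ if $z\in Y$. For each edge $ab$ of $P\cup Q$ and each $i\in\{0,1\}$, add $a^ib^i$ if both copies exist. An $M$-alternating path between two ends changes superscript once for each interior vertex that it visits. Hence it projects to a skew path in $P\cup Q$, whose length is its number of edges outside $M$.

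Conversely, $P$ and $Q$ lift to such alternating paths. Switching $M$ along the lifts gives matchings $M_P$ and $M_Q$. The component of $M_P\triangle M_Q$ containing $u$ is a path $R$ ending at $u'$, $v$ or $v'$. The matchings $M_1=M_P\triangle R$ and $M_2=M_Q\triangle R$ both cover all copies of interior vertices, and together they have $4k-2$ edges outside $M$.

If $R$ ends at $u'$, then $M_2$ covers all four ends, so $M\triangle M_2$ yields two disjoint skew paths. By (ii) they have at least $4k$ vertices in total, whereas $P\cup Q$ has fewer. So $R$ ends at $v$, say. The ends covered by $M_2$ are then $u,v'$, and those covered by $M_1$ are $u',v$. We obtain skew paths from $u$ to $v'$ and from $u'$ to $v$ of total length at most $4k-2$. By (ii), both are links.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm-near}]
Fix $\eta$ and apply Lemma \ref{lem-str} to $G\in\M_k(n,t)$. Let $S$ be the set of edges meeting $W$. Then $|S|\le150k\eta t$, and there are at most $3^n2^{50k\phi(3\eta)t}$ possibilities for $(X,Y,W,S)$. Fix one of them. It determines the links and the blocked pairs.

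Let $B$ be the set of unblocked pairs between $X$ and $Y$. Define a graph $\Gamma$ on $B$ by joining $zu$ to $zu'$ whenever $u$ and $u'$ are the ends of a link. By (ii) and (iv), $I=E(G)\setminus S$ is a maximal independent set of $\Gamma$. For $B'\subseteq B$, let $\lambda(B')$ be the number of ordered pairs $(z,w)$ such that $w$ is an interior vertex of a link whose ends $u,u'$ satisfy $zu,zu'\in B'$.

\begin{claim}\label{cl-branch}
For every $B'\subseteq B$,
\[
\sum_{J}2^{-\beta_k(|B'\setminus J|+\lambda(B'))}\le1,
\]
where $J$ runs over the maximal independent sets of $\Gamma[B']$.
\end{claim}

\begin{proof}
We use induction, branching as in Wood's proof \cite{Wood} of the Moon--Moser bound. The claim is clear if $\Gamma[B']$ has no edges. Otherwise let $e$ be a vertex of $\Gamma[B']$ of minimum positive degree $d$. Every $J$ contains some $f\in N[e]$. Then $J\setminus\{f\}$ is a maximal independent set of $\Gamma[B'']$, where $B''=B'\setminus N[f]$, and $|B'\setminus J|\ge|B''\setminus J|+d$.

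Write $f=zu$, where $zu'\in B'$ and $P$ is a link from $u$ to $u'$. For each interior vertex $w$ of $P$, the pair $(z,w)$ is counted by $\lambda(B')$. If it were also counted by $\lambda(B'')$, then some link through $w$ would have ends $v,v'$ with $zv,zv'\in B''$. These ends differ from $u$ and $u'$. By Lemma \ref{lem-exch}, $f$ would be adjacent to $zv$ or $zv'$, which is impossible. Thus $\lambda(B')\ge\lambda(B'')+2k-2$. By induction the sum is at most $(d+1)2^{-\beta_k(d+2k-2)}$, and this is at most $1$ by the definition of $\beta_k$ with $s=d+1$.
\end{proof}

Let $W_X$ and $W_Y$ be the sets of interior vertices of links with ends in $X$ and in $Y$, respectively. They are disjoint by Lemma \ref{lem-exch}. Therefore
\[
|B|+\lambda(B)\le|X||Y|+|X||W_Y|+|Y||W_X|\le(|X|+|W_X|)(|Y|+|W_Y|)\le n^2/4 .
\]
Since $|I|\ge n^2/4-t-|S|$, we get $|B\setminus I|+\lambda(B)\le t+|S|$. By Claim \ref{cl-branch}, there are at most $2^{\beta_k(t+|S|)}$ choices for $I$. Hence
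\[
\log|\M_k(n,t)|\le2n+50k\phi(3\eta)t+\beta_k(1+150k\eta)t .
\]
As $n=o(t)$ and $\eta$ is arbitrary, the bound follows.
\end{proof}

\section{Finding a complete bipartite subgraph in almost every graph}

We prove Theorem \ref{thm-typ} by a switching argument, which turns each exceptional graph into many graphs of $\M_k(n,t)$. To reverse the switching we use representative families. The following lemma is obtained by applying Bollob\'as's set-pair inequality \cite{Bol} to a minimal subfamily with the stated property; see also \cite{Mon}.

\begin{lem}\label{lem-rep}
Every family $\mathcal F$ of sets of size at most $L$ has a subfamily $\mathcal F'$ with at most $\binom{2L}{L}$ members such that any set of size at most $L$ that is disjoint from a member of $\mathcal F$ is also disjoint from a member of $\mathcal F'$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm-typ}]
Fix $\delta>0$, and fix $0<\eta\le1/20$ with $\phi(3\eta)\le1/(40k)$. Call $G\in\M_k(n,t)$ \emph{bad} if it has no induced complete bipartite subgraph on at least $(1-2\delta)n$ vertices. It suffices to show that the proportion of bad graphs tends to $0$.

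Apply Lemma \ref{lem-str} to a bad graph $G$, and note that $|T|=o(n/\log n)$. Let $W_1$ be the set of interior vertices of links and let $W_0=W\setminus W_1$. Let $j=|W_0|$, let $h$ be the number of non-edges between $X_0$ and $Y_0$, and put $D=jn+h$. Then $D\le75kt$.

\begin{claim}\label{cl-D}
$D\ge\delta n^{3/2}$.
\end{claim}

\begin{proof}
We follow the deletion procedure of \cite{PSS,WWYY}. By (iii) and (iv), a non-edge $xy$ between $X_0$ and $Y_0$ is blocked by a path $xp\dots qy$ with $p,q\in W_0$. There is then no edge between $N(p)\cap X_0$ and $N(q)\cap Y_0$. Delete the smaller of these two sets, and repeat with the remaining vertices as long as a non-edge remains. There are at most $2j$ steps, and a step that deletes $a$ vertices removes at least $a^2$ non-edges. By the Cauchy--Schwarz inequality, at most $\sqrt{2jh}$ vertices are deleted. As $G$ is bad and $|T|\le\delta n$, we have $\sqrt{2jh}\ge\delta n$. Hence $D\ge2\sqrt{jhn}\ge\delta n^{3/2}$.
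\end{proof}

Put $m=\lfloor D/(8kn)\rfloor=o(n)$. Let $U_1$ consist of the first $2km$ vertices of $Y_0$, and let $U=W_0\cup U_1$. Modify $G$ in three steps.
\begin{itemize}
\item[(1)] Delete all edges meeting $W_0$, and then add all missing edges between $X_0$ and $Y_0\cup W_0$.
\item[(2)] Delete all edges meeting $U_1$. Arrange $U_1$, in its natural order, into $m$ \emph{new paths} with $2k$ vertices each.
\item[(3)] Join each vertex of $X_0$ to exactly one end of each new path.
\end{itemize}
Step (1) gains at least $(2/5-3\eta)jn+h\ge D/4$ edges, and step (2) loses at most $2kmn\le D/4$. So the resulting graph $G_1$ has at least $e(G)$ edges. It contains $G-U$, and there are at least $2^{2mn/5}$ ways to perform step (3).

\begin{claim}
$G_1$ is $C_L$-free.
\end{claim}

\begin{proof}
Call a vertex \emph{inner} if it lies in $W_1$ or in the interior of a new path. The other vertices form two independent sets of $G_1$, namely $X$ and the rest, which we take as sides. Suppose that $C$ is a cycle of length $L$ in $G_1$. If at most one of its vertices is not inner, then all its edges meet $W_1$, so $C\subseteq G$, which is impossible.

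Otherwise cut $C$ at its non-inner vertices. Since $C$ is odd, some segment $P$ is skew. Either $P$ is a new path, or by (iii) it is a skew path of $G$ with interior in $W_1$ and ends in $T\setminus W$. In both cases $P$ has length at least $2k-1$, so each remaining edge of $C$ meets an end of $P$. The first case cannot occur, because the ends of a new path have no common neighbor. In the second case $C\subseteq G$, because no edge was added at $T\setminus W$.
\end{proof}

Extend $G_1$ to a graph $G'\in\M_k(n,t)$. For each $w\in U$, $v\in T$ and $\ell\le2k$, apply Lemma \ref{lem-rep} to the sets $V(P)\setminus\{w\}$, where $P$ is a path of length $\ell$ from $w$ to $v$ in $G$. Take one such path for each set in the resulting subfamily, and let $R\subseteq G$ be the union of all these paths. The \emph{certificate} of $G$ consists of the sets $X,Y,W_0,W_1,T$, the edges of $G$ meeting $W_0$, the edges of $G$ between $U_1$ and $T$, and the graph $R$. Since $|U|=O(D/n)$ and $R$ has $O(|U||T|)$ edges, for given $j$ and $h$ the logarithm of the number of certificates is at most
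\[
O(n)+\phi(3\eta)jn+O(|U||T|\log n)\le\Bigl(\frac1{40k}+o(1)\Bigr)D .
\]
Here we used Claim \ref{cl-D} to absorb the term $O(n)$.

\begin{claim}
The graph $G'$ and the certificate determine $G$ and the choices made in step (3).
\end{claim}

\begin{proof}
In $G'$, each vertex of $X_0$ is still adjacent to exactly one end of each new path. This gives the choices.

Let $uv$ be an edge of $G'$ inside $T\setminus W_0$. If $uv\notin E(G)$, then $G$ has a path of length $2k$ from $u$ to $v$. It passes through some $w\in U$, since $G-U\subseteq G'$. Replacing its two parts in turn by representative paths, we find a path of length $2k$ from $u$ to $v$ in $R$. If $uv\in E(G)$, then $R$ has no such path. So we can recover $G[T]$. By (iii) we now know all edges meeting $W$, and hence all blocked pairs.

It remains to decide the pairs between $X$ and $Y$ that do not lie inside $T$. By (iii) and (iv), a pair with both ends outside $T$ is an edge exactly when it is unblocked. The pairs between $U_1$ and $T$ are in the certificate. Finally, consider $zu$ with $z\notin T\cup U_1$ and $u\in T$. If it is an unblocked non-edge of $G$, then by (iii) and (iv) $z$ has a neighbor joined to $u$ by a link. This path avoids $U$, so $zu\notin E(G')$. Thus $zu\in E(G)$ if and only if $zu$ is an unblocked edge of $G'$.
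\end{proof}

We have $2mn/5=(1/(20k)-o(1))D$. It follows that the number of bad graphs with parameters $j$ and $h$ is at most
\[
|\M_k(n,t)|\,2^{-(1/(40k)-o(1))D}\le|\M_k(n,t)|\,2^{-\Omega(n^{3/2})}.
\]
Summing over at most $n^3$ pairs $(j,h)$ proves the theorem.
\end{proof}

\section{Reducing maximal graphs to maximal independent sets}

We now drop the assumption on the number of edges. For edge-disjoint graphs $S$ and $B$ on $[n]$, let $\Gamma(S,B)$ be the graph whose vertices are the edges of $B$, where $e$ and $f$ are adjacent if $S+e+f$ has an $ef$-cycle of length $L$. A non-edge of a maximal graph may be closed by a path with many edges in the dense part of the graph. The point of the next lemma is that, for a suitable sparse $S$, one such edge is enough.

\begin{lem}\label{lem-cont}
For $k\ge2$, $\gamma>0$ and large $n$, there is a family of at most $2^{\gamma n^2}$ pairs $(S,B)$ of edge-disjoint graphs on $[n]$ such that:
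\begin{itemize}
\item[(a)] for distinct $e,f\in B$, every odd $ef$-cycle has length at least $L$;
\item[(b)] for distinct $e,f\in B$, every $ef$-cycle $C$ of length $L$ satisfies $\sum_{v\in C}\deg_B(v)\le7n$;
\item[(c)] every $G\in\M_k(n)$ equals $S\cup I$ for some pair $(S,B)$ in the family and some maximal independent set $I$ of $\Gamma(S,B)$.
\end{itemize}
\end{lem}

\begin{proof}
Choose $d>0$ so small that there are at most $2^{\gamma n^2/3}$ graphs on $[n]$ with at most $2dn^2$ edges. Choose $K$ with $(1-L^{-L})^K\le d$, and put $\varepsilon=d/(2KL)$. We construct a pair $(S,B)$ from each $G\in\M_k(n)$.

We first use color-coding \cite{AYZ}. For each non-edge $xy$, fix a directed path $P_{xy}$ of length $2k$ joining its ends. Given a coloring $c\colon[n]\to\mathbb Z_L$, a directed walk is \emph{$c$-increasing} if the color increases by $1$ at each step. Such a walk of length at most $2k$ is a path. A random choice gives colorings $c_1,\dots,c_K$ such that all but at most $dn^2$ of the paths $P_{xy}$ are $c_i$-increasing for some $i$. Let $E_0$ be the set of exceptional non-edges.

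Apply Szemer\'edi's regularity lemma with an initial partition (see \cite{KS}). We get a partition $V_0,V_1,\dots,V_m$ in which $m\ge1/\varepsilon$ is bounded independently of $n$ and $|V_0|\le\varepsilon n$. The clusters $V_1,\dots,V_m$ have equal size and are monochromatic in every $c_i$, and all but $\varepsilon m^2$ pairs of clusters are $\varepsilon$-regular. Let $B_0$ consist of the pairs $xy$, with $x\in V_i$ and $y\in V_j$, such that $(V_i,V_j)$ is $\varepsilon$-regular of density at least $d$, and each of $x,y$ is adjacent to at least a $d/2$ fraction of the other's cluster. At most $dn^2/2+4\varepsilon n^2\le dn^2$ edges of $G$ lie outside $B_0$, and there are only $2^{O(n)}$ possibilities for $B_0$.

\begin{claim}\label{cl-flex}
Let $p\ne q$ and $3\le\ell\le L$. Suppose that $\ell$ is odd and $pq\in B_0$, or that $\ell$ is even and $p,q$ have $B_0$-neighbors in a common cluster. Then $G$ has a path of length $\ell$ from $p$ to $q$ whose interior avoids any prescribed set of bounded size.
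\end{claim}

\begin{proof}
For $\ell=3$, regularity gives an edge between the neighborhoods of $p$ and $q$. For larger $\ell$, recall that in a regular pair of density at least $d$, all but an $\varepsilon$ fraction of each cluster is adjacent to at least a $d/2$ fraction of the other. So $p$ has linearly many neighbors $p'$ such that $p',q$ satisfy the hypothesis for $\ell-1$. Now use induction.
\end{proof}

For $c\in\{c_1,\dots,c_K\}$ and a vertex $w$, let $A_c^+(w)$ be the set of last vertices of $c$-increasing paths that start at $w$ and have length at most $2k$. Let $A_c^-(w)$ be the set of first vertices of such paths that end at $w$. Both sets contain $w$. If $A$ is one of these sets, a vertex of $A\cap V_i$ with $i\ge1$ is \emph{rare in $A$} when $|A\cap V_i|<\varepsilon|V_i|$. Each set has at most $\varepsilon n$ rare vertices. For each set and each of its rare vertices, choose one path witnessing membership. Let $S$ consist of the edges of these paths and the edges of $G$ outside $B_0$. Then $|S|\le2KL\varepsilon n^2+dn^2=2dn^2$.

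\begin{claim}\label{cl-one}
The ends of every non-edge $xy\in B_0\setminus E_0$ are joined in $G$ by a path of length $2k$ with at most one edge outside $S$.
\end{claim}

\begin{proof}
Let $P_{xy}=v_0\dots v_{2k}$ be $c$-increasing, with $v_0=x$ and $v_{2k}=y$. For each $j$, either $x$ is rare in $A_c^-(v_j)$ or $y$ is rare in $A_c^+(v_j)$. Indeed, otherwise regularity gives an edge $x'y'$, with $x'\in A_c^-(v_j)$ in the cluster of $x$ and $y'\in A_c^+(v_j)$ in the cluster of $y$. The increasing paths from $x'$ to $v_j$ and from $v_j$ to $y'$ have lengths $j$ and $2k-j$, and together with $x'y'$ they form a $C_L$.

The set $A_c^-(x)$ has no other vertex of color $c(x)$, so $x$ is rare in $A_c^-(v_0)$. Likewise $y$ is rare in $A_c^+(v_{2k})$. Hence for some $j<2k$, the vertex $x$ is rare in $A_c^-(v_j)$ and $y$ is rare in $A_c^+(v_{j+1})$. The two witness paths and the edge $v_jv_{j+1}$ form an increasing walk of length $2k$, which is the required path.
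\end{proof}

Let $B$ be the set of $e\in B_0\setminus(S\cup E_0)$ such that $S+e$ is $C_L$-free and there is no $f\in B_0\setminus S$ with an odd $ef$-cycle shorter than $L$. Then (a) holds. The pair $(S,B)$ is determined by $B_0$, $S$ and $E_0$, so there are at most $2^{\gamma n^2}$ such pairs.

Let $I=E(G)\setminus S$. If some $e\in I$ were on an odd $ef$-cycle shorter than $L$, with $f\in B_0\setminus S$, then by Claim \ref{cl-flex} we could replace $f$ by a path and obtain a $C_L$ in $G$. So $I\subseteq B$, and clearly $I$ is independent in $\Gamma(S,B)$. For $e\in B\setminus I$, the path given by Claim \ref{cl-one} has exactly one edge outside $S$, because $S+e$ is $C_L$-free. That edge lies in $I$ and is adjacent to $e$ in $\Gamma(S,B)$. This proves (c).

For (b), suppose that distinct $p,q\in C$ have $B$-neighbors in a common cluster. Let $\ell$ be the length of the odd arc of $C$ between them. Replacing any of $e,f$ on this arc by paths of length $3$ gives an odd path in $G$ of length at most $\ell+4$. If $\ell\le L-8$, then Claim \ref{cl-flex} completes it to a $C_L$. So the even arc has length $2$, $4$ or $6$. Thus at most seven vertices of $C$ have $B$-neighbors in any one cluster, and (b) follows.
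\end{proof}

\section{Bounding the number of independent choices}

We first prove Lemma \ref{lem-key}. The proof combines two classical ideas: odd cycles cancel in skew-symmetric determinants, as in Tutte's matrix \cite{Tut}, and minors of an inverse matrix count disjoint paths (compare \cite{Fom}).

\begin{proof}[Proof of Lemma \ref{lem-key}]
Let $V=V(S)$. Let $A$ be the skew-symmetric matrix with independent indeterminates $a_{uv}=-a_{vu}$ on the edges of $S$ and zeros elsewhere. Let $Z$ be the diagonal matrix with further indeterminates $z_v$, and write $z^U=\prod_{v\in U}z_v$. Put
\[
M=Z^{-1}-A,\qquad g=M^{-1}=Z+ZAZ+ZAZAZ+\cdots .
\]
We regard the entries of $g$ as power series in $z$, and degrees always refer to $z$. For $U\subseteq V$, let
\[
\Delta_U=z^U\det M[U]=\sum_{U'\subseteq U}z^{U'}\det(-A[U']),\qquad\Delta=\Delta_V .
\]
A skew-symmetric matrix of odd order is singular. So $\Delta_U$ has only terms of even degree. It also has constant term $1$ and degree at most $1$ in each variable.

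For two of the $2r$ given pairs, $e=xy$ and $f=x'y'$, with the ends in a fixed order, let
\[
F(e,f)=g_{xx'}g_{yy'}-g_{xy'}g_{yx'} .
\]
By Jacobi's complementary minor identity, $F(e,f)=\pm\det M[V\setminus f,V\setminus e]/\det M$. A nonzero term in the expansion of this minor consists of disjoint paths from $e\setminus f$ to $f\setminus e$ and a permutation of the vertices outside these paths and $e\cap f$. Summing over the permutations gives
\begin{equation}\label{eq-paths}
\Delta\cdot F(e,f)=\sum_{\{P,Q\}}\pm\,a^{P\cup Q}\,z^{V(P\cup Q)}\,\Delta_{V\setminus V(P\cup Q)} .
\end{equation}
Here $\{P,Q\}$ runs over the pairs of disjoint, possibly trivial, paths of $S$ from $e$ to $f$, and $a^{P\cup Q}$ is the product of their edge variables. For $e\ne f$, these pairs correspond to the $ef$-cycles, the length of the cycle being $|V(P\cup Q)|$. For $e=f$, both paths are trivial.

Consider the $2r\times2r$ matrix $\Omega=F(z)-F(-z)$. Since every $\Delta_U$ is even, only odd cycles in \eqref{eq-paths} contribute to $\Omega$. By (i), its entries have no terms of degree below $L$. Let $\omega$ be its part of degree $L$. Then $\omega(e,e)=0$, and for $e\ne f$ the entry $\omega(e,f)$ has one term for each $ef$-cycle of length $L$. These terms do not cancel, as they have distinct monomials in $a$. By (ii),
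\[
\det\omega=\pm\prod_{i=1}^r\omega(e_i,f_i)\,\omega(f_i,e_i)\ne0 .
\]
So $\det\omega$ is the lowest homogeneous part of $\det\Omega$. If a vertex $v$ lies on $b$ of the cycles $C_i$, then $\det\omega$ has degree at least $2b$ in $z_v$.

We now bound this degree from above. Let $g'$ be the inverse of $M[V\setminus\{v\}]$, padded with a zero row and column. Block inversion gives
\[
g=g'+g_{vv}\,\mathbf u\mathbf w^{\mathsf T},\qquad g_{vv}=z_v\Delta_{V\setminus\{v\}}/\Delta ,
\]
where the entries of $g'$, $\mathbf u$ and $\mathbf w$ are power series that do not involve $z_v$. Substituting into $F$, the terms in $g_{vv}^2$ cancel. We get $F=F'+g_{vv}N$, where $F'$ does not involve $z_v$ and
\[
N(e,f)=(u_x\mathbf 1_y-u_y\mathbf 1_x)^{\mathsf T}\,g'\,(w_{x'}\mathbf 1_{y'}-w_{y'}\mathbf 1_{x'}) .
\]
Here $\mathbf 1_x$ is a coordinate vector. The vectors $u_x\mathbf 1_y-u_y\mathbf 1_x$ are supported on $X$, so $N$ has rank at most $|X|$. As $g_{vv}$ is odd in $z$,
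\[
\Omega=F'(z)-F'(-z)+g_{vv}\bigl(N(z)+N(-z)\bigr),
\]
and the matrix in the last bracket has rank at most $2|X|$. Therefore $\det\Omega$ is a polynomial in $g_{vv}$ of degree at most $2|X|$, with coefficients not involving $z_v$. It follows that $\Delta^{2|X|}\det\Omega$ has degree at most $2|X|$ in $z_v$. Its lowest homogeneous part is again $\det\omega$, so $b\le|X|$.
\end{proof}

A set family \emph{shatters} a set $D$ if every subset of $D$ is the intersection of $D$ with a member of the family.

\begin{thm}[Sauer \cite{Sau}, Shelah \cite{She}]\label{thm-ss}
Let $0<r\le N$. If a family of subsets of a set of size at most $N$ shatters no set of size greater than $r$, then it has at most $(\mathrm eN/r)^r$ members.
\end{thm}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm-all}]
Apply Lemma \ref{lem-cont} with $\gamma=1/(8k)$. Fix a pair $(S,B)$ and put $\Gamma=\Gamma(S,B)$. We count the maximal independent sets $I$ of $\Gamma$.

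Suppose that the maximal independent sets of an induced subgraph $\Gamma'$ of $\Gamma$ shatter $D=\{e_1,\dots,e_r\}$. Then $D$ is independent. For each $i$, some maximal independent set meets $D$ in $D\setminus\{e_i\}$, and it contains a neighbor $f_i\in V(\Gamma')$ of $e_i$. This $f_i$ has no other neighbor in $D$. By Lemma \ref{lem-cont}(a), we can apply Lemma \ref{lem-key} to these pairs and obtain cycles $C_1,\dots,C_r$ of length $L$ as in that lemma.

Put $\theta=7(\log k)/L$. Let $X$ be the set of vertices of $B$-degree at least $\theta n$, and let $B_1$ be the set of pairs of $B$ not contained in $X$. Then $|B_1|\le\theta n^2$. For a shattered subset of $B_1$, Lemma \ref{lem-key} with $[n]$ in place of $X$ gives $rL\le n^2$. By Theorem \ref{thm-ss}, there are at most
\[
(\mathrm e\theta L)^{n^2/L}=(7\mathrm e\log k)^{n^2/L}
\]
possibilities for $I\cap B_1$.

Fix $I\cap B_1$, and let $B_2$ be the set of pairs in $B\setminus B_1$ with no $\Gamma$-neighbor in $I\cap B_1$. Then $I\setminus B_1$ is a maximal independent set of $\Gamma[B_2]$. Consider a shattered set for $\Gamma'=\Gamma[B_2]$. All the pairs $e_i,f_i$ lie in $X$. By Lemma \ref{lem-cont}(b), each $C_i$ has at least $L-7/\theta$ vertices outside $X$. By Lemma \ref{lem-key}, each of these vertices lies on at most $|X|$ of the cycles. Hence
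\[
r\,(L-7/\theta)\le|X|\,(n-|X|)\le n^2/4,
\qquad\text{so}\qquad
r\le r_0:=\frac{n^2}{4L}\cdot\frac{\log k}{\log k-1}.
\]
Since $|B_2|\le n^2/2$, Theorem \ref{thm-ss} leaves at most $(2\mathrm eL)^{r_0}$ possibilities for $I\setminus B_1$. Altogether, for $k\ge4$,
\[
\frac{8k}{n^2}\log|\M_k(n)|\le1+4\log(7\mathrm e\log k)+\frac{\log k}{\log k-1}\log(2\mathrm eL)\le\log k+4\log\log k+28 .
\qedhere
\]
\end{proof}

\section{Constructing many maximal graphs}

In the folklore construction for triangles (see \cite{BP}), each vertex of an independent set chooses one end of each edge of a matching. Replacing the edges by paths of length $2k-1$ gives $2^{n^2/(8k)-o(n^2)}$ maximal $C_{2k+1}$-free graphs. We do better by letting many vertices share the interior of one path.

\begin{defn}
Let $k,s\ge2$. A \emph{gadget} consists of a path $w_1\dots w_{2k-2}$, its \emph{spine}, and $s$ \emph{terminals}, each adjacent to $w_1$ and $w_{2k-2}$. For $m(s+2k-2)\le\lceil n/2\rceil$, fix a partition of $[n]$ into a set $X$ of size $\lfloor n/2\rfloor$, $m$ gadgets and a remaining set $Y$. Join $X$ completely to $Y$. Let $\mathcal G_{k,s}(n,m)$ be the class of graphs obtained by also joining each vertex of $X$ to exactly one terminal of each gadget.
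\end{defn}

\begin{prop}\label{prop}
The graphs in $\mathcal G_{k,s}(n,m)$ are $C_{2k+1}$-free, and no $C_{2k+1}$-free graph on $[n]$ contains two of them. Consequently, if $t\ge\frac14+\frac n2m(s+2k-3)$, then
\[
|\M_k(n,t)|\ge s^{m\lfloor n/2\rfloor}.
\]
\end{prop}

\begin{proof}
Deleting the spine edges leaves a bipartite graph, in which $Y$ and the terminals form one class. So an odd cycle contains a whole spine, and leaves its ends towards terminals $y,y'$ of the same gadget. If $y=y'$, the cycle has length $2k-1$. Otherwise it contains a path of length $2k-1$ from $y$ to $y'$. These two vertices have no common neighbor outside the spine, so the cycle does not have length $2k+1$.

In the union of two graphs of the class, some $x\in X$ is adjacent to two terminals $y,y'$ of one gadget. Then $xyw_1\dots w_{2k-2}y'x$ is a $C_{2k+1}$. So the $s^{m\lfloor n/2\rfloor}$ graphs of the class extend to distinct maximal graphs. Each has at least $\lfloor n/2\rfloor\bigl(\lceil n/2\rceil-m(s+2k-3)\bigr)\ge n^2/4-t$ edges.
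\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems \ref{thm-near} and \ref{thm-all}]
For Theorem \ref{thm-near}, choose $s$ attaining $\beta_k$ and let $m=\lfloor2(t-1)/(n(s+2k-3))\rfloor$. Then $m\to\infty$ and $m=o(n)$, and Proposition \ref{prop} gives $\log|\M_k(n,t)|\ge(\beta_k-o(1))t$.

For Theorem \ref{thm-all}, take $m=\lfloor n/(2(s+2k-2))\rfloor$. This gives
\[
\log|\M_k(n)|\ge\Bigl(\frac{\log s}{4(s+2k-2)}-o(1)\Bigr)n^2
\]
for all $k,s\ge2$, which is the lower bound in Conjecture \ref{conj}. For $k\ge4$ and $s=\lceil k/\log k\rceil$, the fraction is at least $(\log k-\log\log k-\frac12)/(8k)$.
\end{proof}

Proposition \ref{prop} also shows that Theorem \ref{thm-typ} fails when $t\ge\tau n^2$ for a fixed $\tau>0$. In that case $|\M_k(n,t)|\ge2^{cn^2}$ for some $c>0$, while at most $3^n2^{cn^2/2}$ graphs on $[n]$ have an induced complete bipartite subgraph on $(1-c/2)n$ or more vertices.

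\medskip
\noindent{\bf Remark.} The factor $\log n$ in Theorem \ref{thm-typ} comes only from recording the representative paths, and we expect the theorem to hold for all $t=o(n^2)$. The first case of Conjecture \ref{conj} predicts $2^{n^2/12+o(n^2)}$ maximal $C_5$-free graphs.

\end{document}
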